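# A short proof of the Euler product for the skein partition function of a torus bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bierent, Jordan, Vancraeynest and Vazirani computed the dimensions of the generic $\mathrm{GL}_N$-skein modules of all oriented torus bundles over the circle, in the form of an Euler product. We give a short proof of their theorem. One conjugation identity produces a basis indexed by permutations labelled with periodic points of the monodromy, up to deformation and renumbering. The Euler product then says that a permutation is a disjoint union of cycles.

## 1. Introduction

Let $\mathbb T=\mathbb R^2/\mathbb Z^2$, let $\gamma\in \mathrm{SL}_2(\mathbb Z)$, and let $M_\gamma$ be the mapping torus of $\gamma:\mathbb T\to\mathbb T$. Write $\mathrm{Sk}_N(M_\gamma)$ for its $\mathrm{GL}_N$-skein module over $\mathbb C(q)$, and put
$$
\mathcal Z_\gamma(t)=1+\sum_{N\ge1}\dim \mathrm{Sk}_N(M_\gamma)\,t^N .
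$$
Let $F_k=\{p\in\mathbb T:\gamma^kp=p\}$, and define
$$
c_k=\text{the number of }\gamma\text{-orbits on the set }\pi_0(F_k)\text{ of connected components of }F_k .
$$
Since $F_k$ is a closed subgroup of $\mathbb T$, this is a positive integer. Below, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, the symbol $\sim$ denotes conjugacy in $\mathrm{SL}_2(\mathbb Z)$, and $\phi$ is Euler's function.

**Theorem** ([BJVV, Theorem 1.2]). *For every $\gamma\in\mathrm{SL}_2(\mathbb Z)$,*
$$
\mathcal Z_\gamma(t)=\prod_{k\ge1}(1-t^k)^{-c_k},
$$
*and the exponents are*
$$
c_k=\begin{cases}
\dfrac1k\displaystyle\sum_{d\mid k}\phi(k/d)\,\bigl|\operatorname{tr}(\gamma^d)-2\bigr| &\text{(a) if }\operatorname{tr}\gamma\ne\pm2\text{ and }\gamma^k\neq I,\\[2mm]
4&\text{(b) if }\gamma\sim -T^m\text{ and }k\text{ is odd},\\
1&\text{(c) if }\gamma^k=I,\\
|m|k&\text{(d) if }\gamma\sim T^m,\ m\neq0,\\
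|m|k/2+1&\text{(e) if }\gamma\sim -T^m,\ m\ne0,\text{ and }k\text{ is even}.
\end{cases}
$$

The cases are exhaustive, because a matrix of trace $\pm2$ is conjugate to some $\pm T^m$. The hypothesis of (a) is that of [BJVV, Theorem 3.5]; the "or" in their introduction should read "and". The formulas show that the exponents depend only on $\operatorname{tr}\gamma$, and also on $|m|$ when the trace is $\pm2$.

### Previous work

Gunningham, Jordan and Vazirani [GJV1, GJV2] described the skein category of $\mathbb T$ by a quantum torus and settled the case $\gamma=I$. Kinnear [Ki] extended their method to mapping tori. He wrote $\mathrm{Sk}_N(M_\gamma)$ as a sum over the conjugacy classes $[w]$ of $S_N$. Each summand is a space of coinvariants for the centraliser of $w$, acting on the span of the torsion of $\operatorname{coker}(I-w\otimes\gamma)$. He left the $\mathrm{GL}_N$ dimensions open [Ki, Question 1.8].

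The proof in [BJVV] quotes this description and then takes four steps before applying Burnside's lemma and treating the degenerate cases:

1. It reduces the $2N\times2N$ matrices $I-w\otimes\gamma$ by row and column operations (Lemma 3.1).
2. It writes the centralisers as products of wreath products and counts their orbits (Theorem 3.3).
3. It follows the centraliser action through the matrix reduction (Lemma 3.7).
4. It counts fixed points on the cokernels using lattice indices (Lemma 3.8).

For hyperbolic $\gamma$, Kaya [Ka, Proposition 3.5 and the proof of Theorem 4.1] gives a second derivation. It also starts from Kinnear's description by cokernels and centralisers, and it averages over commuting pairs in $S_N$.

### What is new

The theorem is due to [BJVV]; the contribution here is the proof. It uses neither Kinnear's decomposition nor his cokernel formula, and it needs none of steps 1–4. They are replaced by identity (3) below and the cycle decomposition of a permutation. The argument is the same for all $\gamma$, and it gives the exponents the single meaning stated above. Cases appear only at the end, when we list the fixed points of a $2\times2$ matrix on $\mathbb T$.

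Several ideas have precedents. The basis vectors in Section 3 are the normalised monomials of [GJV2] and [Ki, Proposition 3.11], and the remaining monomials are discarded by the standard argument. The new observation is that the normalised monomials are twisted conjugates of permutations by monomials with *real* exponents, which makes their transformation law automatic. Proposition 2 is a twisted algebraic analogue of the fact that traces on a quantised orbifold are counted by the components of its inertia orbifold [NPPT, §6]. The count in Section 4 is of the kind familiar from symmetric products [HH].

## 2. The starting point

Let $K$ be the fraction field of the group algebra $\bigoplus_{r\in\mathbb R}\mathbb C\,q^r$. We extend scalars from $\mathbb C(q)$ to $K$, which does not change dimensions.

Fix $N\geq 1$ and put
$$
E=(\mathbb R^2)^N,\qquad L=(\mathbb Z^2)^N,\qquad \omega(u,v)=\sum_{i=1}^N\det(u_i,v_i).
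$$
The matrix $\gamma$ acts diagonally on $E$, and $w\in S_N$ acts by $(wz)_{w(i)}=z_i$. These actions commute, and they preserve $L$ and the symplectic form $\omega$.

The *quantum torus* $A$ has $K$-basis $x_u$ $(u\in L)$ and product
$$
x_ux_v=q^{\omega(u,v)/2}x_{u+v}.
$$
In particular,
$$
x_v^{-1}=x_{-v},\qquad x_vx_ux_v^{-1}=q^{\omega(v,u)}x_u. \tag{1}
$$
Both $S_N$ and $\gamma$ act on $A$ through the subscripts. For an algebra $R$ with an automorphism $\gamma$, put
$$
\mathrm{HH}_0^\gamma(R)=R\big/\operatorname{span}\{ab-b\gamma(a):a,b\in R\}.
$$

We quote one result, the translation from skeins to algebra on which [BJVV] and [Ka] also rest.

**Input** (Gunningham–Jordan–Vazirani, Kinnear). *For all $N\ge 1$ and $\gamma\in\mathrm{SL}_2(\mathbb Z)$,*
$$
K\otimes\mathrm{Sk}_N(M_\gamma)\cong \mathrm{HH}_0^\gamma(A^{S_N}).
$$

See [Ki, §§2.2–2.3 and Corollary 3.6]. It holds because the skein category of $\mathbb T$ is Morita equivalent to its skein algebra [GJV2, Theorem 1.5], and this algebra is $A^{S_N}$ [GJV1, Corollary 1.12].

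Let $B=A\rtimes S_N$. It has a basis of *monomials* $x_uw$ $(u\in L,\ w\in S_N)$, with $wx_u=x_{wu}w$. Extend $\gamma$ to $B$ by $\gamma(w)=w$. The next lemma is standard Morita theory (see [Mo]) and is quoted without proof in [BJVV]. We prove it for completeness.

**Lemma 1.** $\mathrm{HH}_0^\gamma(A^{S_N})\cong \mathrm{HH}_0^\gamma(B)$.

*Proof.* Let $e=\frac1{N!}\sum_w w$. The map $a\mapsto ae$ identifies $A^{S_N}$ with $eBe$, compatibly with $\gamma$.

We first show that $BeB=B$. Let $f=x_{((1,0),(2,0),\dots,(N,0))}$. The elements $w(f)$ are distinct and lie in a commutative Laurent polynomial subring of $A$. Write $P(s)=\prod_{w\ne1}(s-w(f))=\sum_jp_js^j$. Then
$$
N!\sum_jp_j\,e\,f^j=\sum_wP(w(f))\,w=P(f)\neq0,
$$
so $A\cap BeB\ne0$. This subspace is stable under conjugation by every $x_v$. By (1), the $x_u$ are joint eigenvectors for these conjugations, with distinct characters. Hence $A\cap BeB$ contains some $x_u$, which is a unit.

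We may therefore write $1=\sum_ia_ib_i$ with $a_i\in Be$ and $b_i\in eB$. Define $\psi:B\to eBe$ by $\psi(r)=\sum_ib_ir\gamma(a_i)$. In $\mathrm{HH}_0^\gamma(eBe)$ we have
$$
\psi(rs)=\sum_{i,j}(b_ira_j)\bigl(b_js\gamma(a_i)\bigr)=\sum_{i,j}b_js\gamma(a_i)\,\gamma(b_ira_j)=\psi(s\gamma(r)),
$$
so $\psi$ descends to $\mathrm{HH}_0^\gamma(B)$. Moving $b_i$ to the right end of $b_ir\gamma(a_i)$ shows that $\psi(r)=r$ in $\mathrm{HH}_0^\gamma(B)$. For $r\in eBe$, moving $b_ie$ shows the same in $\mathrm{HH}_0^\gamma(eBe)$. Thus $\psi$ and the inclusion $eBe\subset B$ induce inverse maps. ∎

## 3. A basis indexed by fixed points

Let
$$
X=\{(w,z)\in S_N\times\mathbb T^N:\ w\gamma z=z\},
$$
with $S_N$ acting by $\sigma(w,z)=(\sigma w\sigma^{-1},\sigma z)$.

**Proposition 2.** *The space $\mathrm{HH}_0^\gamma(B)$ has a basis indexed by $\pi_0(X)/S_N$.*

*Proof.* Enlarge $B$ to an algebra $\widehat B$ by allowing monomials $x_zw$ for all $z\in E$, with the same formulas for the product and for $\gamma$. The units of $\widehat B$ act linearly on $\widehat B$ by twisted conjugation,
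$$
a*b=a\,b\,\gamma(a)^{-1},
$$
and scalars act trivially.

Let $G$ be the group of nonzero scalar multiples of monomials of $B$. It spans $B$, and for $a\in G$ we have $ab-b\gamma(a)=a*b'-b'$ with $b'=b\gamma(a)$. So $\mathrm{HH}_0^\gamma(B)$ is the space of coinvariants
$$
B_G=B/\operatorname{span}\{a*b-b:a\in G,\ b\in B\}.
$$

For $(w,z)\in S_N\times E$, define
$$
y(w,z)=x_z*w=x_z\,x_{-w\gamma z}\,w\ \in\ K^\times\, x_{z-w\gamma z}\,w. \tag{2}
$$
For $v\in L$ and $\sigma\in S_N$, the product $x_v\sigma x_z$ is a scalar multiple of $x_{\sigma z+v}\,\sigma$. Therefore
$$
\boxed{\,(x_v\sigma)*y(w,z)=y(\sigma w\sigma^{-1},\ \sigma z+v).\,} \tag{3}
$$

Call a monomial $x_uw$ of $B$ *good* if $u\in(I-w\gamma)E$, and *bad* otherwise. By (2), the good monomials are those proportional to some $y(w,z)$. The group $G$ permutes the monomials up to scalars, and by (3) it preserves goodness. Hence $B=B^{\rm good}\oplus B^{\rm bad}$ as a $G$-module.

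*The bad part has no coinvariants.* Let $x_uw$ be bad and put $g=w\gamma$. Since $g$ preserves $\omega$, the space $(I-g)E$ is the $\omega$-orthogonal complement of $\ker(I-g)$. This kernel is spanned by lattice vectors, so there is $n\in L$ with $gn=n$ and $\omega(n,u)\ne0$. By (1),
$$
x_n*(x_uw)=x_nx_ux_{-n}\,w=q^{\omega(n,u)}x_uw .
$$
The scalar is not $1$, so $x_uw$ vanishes in the coinvariants.

*The good part is a permutation module.* Let
$$
Y=\{(w,z)\in S_N\times E:\ z-w\gamma z\in L\},\qquad\text{so that } X=Y/L .
$$
The components of $Y$ are the affine spaces $\{w\}\times\{z:z-w\gamma z=u\}$, one for each good monomial $x_uw$, and they are open in $Y$. The function $y$ is constant on each of them: if $w\gamma n=n$, then $x_n*w=w$ by (2), and so
$$
y(w,z+n)=x_z*(x_n*w)=y(w,z).
$$
Thus the values of $y$ on $Y$ form a basis of $B^{\rm good}$ indexed by $\pi_0(Y)$. By (3), $G$ permutes this basis through the natural action of $L\rtimes S_N$ on $Y$. The coinvariants therefore have one basis vector for each element of
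$$
\pi_0(Y)/(L\rtimes S_N)=\pi_0(X)/S_N .\qquad ∎
$$

## 4. Proof of the theorem

### The Euler product

By the Input, Lemma 1 and Proposition 2,
$$
\dim\mathrm{Sk}_N(M_\gamma)=|\pi_0(X)/S_N|.
$$

A point of $X$ is a permutation $w$ together with labels $z_1,\dots,z_N\in\mathbb T$ such that $z_{w(i)}=\gamma z_i$. Along a $k$-cycle of $w$ the labels read $p,\gamma p,\dots,\gamma^{k-1}p$. Here $p$ is any point of $F_k$, chosen independently for each cycle. So a component of $X$ is a permutation in which each $k$-cycle is labelled
$$
C,\ \gamma C,\ \dots,\ \gamma^{k-1}C\qquad\text{for some } C\in\pi_0(F_k).
$$

The group $S_N$ acts by renumbering the indices. Up to renumbering, a labelled permutation is the multiset of its labelled cycles. Two labelled $k$-cycles agree up to renumbering exactly when their labels lie in the same $\gamma$-orbit, so there are $c_k$ kinds of labelled $k$-cycle.

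Hence $\dim\mathrm{Sk}_N(M_\gamma)$ counts multisets of cycles of total length $N$, with $c_k$ kinds of cycle of length $k$. Each kind contributes a factor $1+t^k+t^{2k}+\cdots$ to the generating function, which gives
$$
\mathcal Z_\gamma(t)=\prod_{k\ge1}(1-t^k)^{-c_k}.
$$

### The exponents

The number $c_k$ depends only on the conjugacy class of $\gamma$, so in (b), (d) and (e) we may take $\gamma=\pm T^m$.

**Cases (a) and (b).** Here $1$ is not an eigenvalue of $\gamma^k$. In (b) both eigenvalues are $-1$. In (a), $\gamma$ is diagonalisable over $\mathbb C$ with determinant $1$, so an eigenvalue $1$ would force $\gamma^k=I$. Thus for every $d\mid k$ the matrix $I-\gamma^d$ is nonsingular, and its kernel on $\mathbb T$ has order
$$
|F_d|=|\det(I-\gamma^d)|=|\operatorname{tr}(\gamma^d)-2| .
$$
The group $\mathbb Z/k$ acts on the finite set $F_k$ by powers of $\gamma$, and the fixed set of $\gamma^j$ is $F_j\cap F_k=F_{\gcd(j,k)}$. Burnside's lemma gives
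$$
c_k=\frac1k\sum_{j=1}^k|F_{\gcd(j,k)}|=\frac1k\sum_{d\mid k}\phi(k/d)\,|\operatorname{tr}(\gamma^d)-2| .
$$
In (b), $|F_d|=4$ for every $d\mid k$, so $c_k=4$.

**Case (c).** The set $F_k=\mathbb T$ is connected, so $c_k=1$.

**Cases (d) and (e).** Here $\gamma^k(a,b)=(a+mkb,\,b)$. Put $n=|m|k$. Then $F_k$ is the union of the $n$ circles $b=j/n$, for $j\in\mathbb Z/n$. In (d), $\gamma$ preserves each circle, so $c_k=n$. In (e), $\gamma$ acts by $j\mapsto-j$. Since $n$ is even, this involution has two fixed points, so $c_k=n/2+1$. ∎

**Example.** Let $\gamma$ be the quarter turn. Then $F_1=\{(0,0),(\frac12,\frac12)\}$, and $F_2$ consists of the four $2$-torsion points, which form three orbits. For $N=2$ there are three multisets of two labelled $1$-cycles and three labelled $2$-cycles. So $\dim\mathrm{Sk}_2(M_\gamma)=6$, in agreement with the table in [BJVV].

## References

[BJVV] J. Bierent, D. Jordan, M. Vancraeynest, M. Vazirani, *The skein partition function of the mapping torus*, arXiv:2511.19139 (2025).

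[GJV1] S. Gunningham, D. Jordan, M. Vazirani, *Quantum character theory*, arXiv:2309.03117 (2023).

[GJV2] S. Gunningham, D. Jordan, M. Vazirani, *Skeins on tori*, arXiv:2409.05613 (2024).

[HH] F. Hirzebruch, T. Höfer, *On the Euler number of an orbifold*, Math. Ann. 286 (1990), 255–260.

[Ka] A. S. Kaya, *Nielsen numbers in torus-bundle skeins*, arXiv:2608.02802 (2026).

[Ki] P. Kinnear, *Skein module dimensions of mapping tori of the 2-torus*, Quantum Topol. (2025), doi:10.4171/QT/231; arXiv:2304.07332.

[Mo] S. Montgomery, *Fixed Rings of Finite Automorphism Groups of Associative Rings*, Lecture Notes in Math. 818, Springer, 1980.

[NPPT] N. Neumaier, M. J. Pflaum, H. Posthuma, X. Tang, *Homology of formal deformations of proper étale Lie groupoids*, J. Reine Angew. Math. 593 (2006); arXiv:math/0412462.
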